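\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The twisted Kirillov-Reshetikhin conjecture]{A short proof of the twisted $T$-system and of the twisted Kirillov-Reshetikhin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Hernandez's theorem that the Kirillov-Reshetikhin modules of every twisted quantum affine algebra satisfy the twisted $T$-system. The top of such a module is computed from the commutator of the Drinfeld generators, by one induction in which two residues cancel. There is no reduction to rank one, no separate study of type $A_2^{(2)}$, and no appeal to the untwisted theorem. We deduce the twisted $Q$-system, the folding formula for the $q$-characters of these modules, and the fermionic formula for the characters of their tensor products.
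\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

What are the characters of the Kirillov-Reshetikhin (KR) modules of a quantum affine algebra? Guided by the Bethe Ansatz, Kirillov and Reshetikhin \cite{KR} predicted a recursion for them, the $Q$-system, and a closed fermionic formula. The twisted version of the prediction is in \cite{HKOTT}. Behind the $Q$-system lies a finer identity in the Grothendieck ring, the $T$-system of \cite{KNS,KS}. It was proved by Nakajima \cite{N} in simply-laced types, and by Hernandez in all untwisted types \cite{H1} and then in all twisted types \cite{H2}.

The proof in \cite{H2} restricts modules to subalgebras of rank one. It needs a description of the image of the twisted $q$-character map, explicit computations in type $A_2^{(2)}$, the dimension of Weyl modules in that type (which comes from the theory of extremal weight modules \cite{Ka,BN}), and a twisted form of the Frenkel-Mukhin algorithm. Other approaches have appeared since. Kashiwara, Kim, Oh and Park \cite{KKOP} obtain a general family of $T$-systems from $R$-matrices and quiver Hecke algebras. Negu\c{t} and Wang \cite{NW} use shuffle algebras to compare twisted and untwisted $q$-characters of simple modules (see also \cite{FQ}), which reduces the twisted $T$-system to the untwisted one.

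The purpose of this paper is to prove the theorem directly. We take as known only three foundational facts, recalled in Section \ref{back}: the commutation relations of the Drinfeld generators, the classification of simple modules, and the triangular form of the coproduct. For all twisted types and every $q$ which is not a root of unity, we prove the following results of \cite{H2}:
\begin{itemize}
\item the twisted $T$-system, which is the main theorem, and the twisted $Q$-system;
\item the special property of KR modules;
\item the folding formula for their $q$-characters;
\item the fermionic formula for their tensor products.
\end{itemize}
The genericity assumption on $q$ made in \cite{H2} plays no role here; it had already been removed in \cite[Appendix A]{W}. We do not revisit the branching rules and tableau formulas which \cite{H2} gives as applications.

Here is the idea. On a finite dimensional module, the raising and lowering generators split into local pieces indexed by the spectral parameter. A raising piece commutes with a lowering piece at any other point, and at the same point their commutator is a residue of the $l$-weight. This residue changes sign when the lowering piece is applied. It follows that the top of a KR module is a single string $v_0,\dots,v_k$. If $B_s$ denotes the normalized $l$-weight of $v_s$, the $T$-system comes down to
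$$B_0+\dots+B_k=(B_0+\dots+B_{k-1})+B_k.$$

Several ingredients are borrowed. The local pieces are twisted versions of the $l$-root operators of Young \cite{Y}, which build on \cite[Proposition 3.8]{MY2}. The comparison of dominant monomials goes back to \cite{FM,N}, and we carry it out with truncated $q$-characters as in \cite{HL}. Statements close to our Proposition \ref{top} are intermediate results of \cite{N,H1,H2}. The nearest relative of its proof is the criterion of Mukhin and Young \cite[Section 2]{MY1} for untwisted truncated $q$-characters, which relies on the representation theory of quantum affine $\mathfrak{sl}_2$. Our contribution is the residue induction, which replaces all of the rank one theory, and the short passage from the $T$-system to the folding formula.

Section \ref{back} contains the background, and Section \ref{tw} constructs twisted $q$-characters and $l$-root operators. The main results are stated in Section \ref{main} and proved in Sections \ref{special} and \ref{proof}. Section \ref{kr} derives the folding and fermionic formulas.

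\section{Twisted quantum loop algebras and their representations}\label{back}

Let $\Glie$ be a simple Lie algebra of type $ADE$, with set of nodes $I$ and Cartan matrix $C$. We write $i\sim j$ if $C_{i,j}=-1$. Let $\sigma$ be a diagram automorphism of order $M\in\{1,2,3\}$, let $\omega$ be a primitive $M$-th root of unity, and let $I_\sigma\subset I$ be a set of representatives of the orbits. Put $d_i=M$ if $\sigma(i)=i$, and $d_i=1$ otherwise. Fix $q\in\CC^*$, not a root of unity.

We denote by $\U=\U_q(\mathcal{L}\Glie^\sigma)$ the corresponding quantum loop algebra. The cases $M\geq 2$ give all the twisted types. We also allow $M=1$, which will be useful in Section \ref{kr}.

\subsection{Drinfeld generators}
By \cite{Be,D1,D2}, $\U$ is generated by elements $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,s}$ ($i\in I$, $r,s\in\ZZ$, $s\neq0$). The $k_i^{\pm1}$ and $h_{i,s}$ generate a commutative subalgebra $\U^0$, and
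\begin{gather}
x^\pm_{\sigma(i),r}=\omega^rx^\pm_{i,r},\qquad h_{\sigma(i),s}=\omega^sh_{i,s},\qquad k_{\sigma(i)}=k_i,\label{rsigma}\\
k_ix^\pm_{j,r}k_i^{-1}=q^{\pm c_{i,j}}x^\pm_{j,r},\qquad [h_{i,s},x^\pm_{j,r}]=\pm b_{i,j}(s)\,x^\pm_{j,r+s},\label{rhx}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{i,j}(\phi^+_{i,r+s}-\phi^-_{i,r+s})\qquad(i,j\in I_\sigma,\ r\in d_i\ZZ,\ s\in d_j\ZZ).\label{rxx}
\end{gather}
Here
$$c_{i,j}=\sum_{l=0}^{M-1}C_{i,\sigma^l(j)},\qquad b_{i,j}(s)=\frac1s\sum_{l=0}^{M-1}\omega^{ls}\bigl(q^{sC_{i,\sigma^l(j)}}-q^{-sC_{i,\sigma^l(j)}}\bigr),$$
$$\phi_i^\pm(z)=\sum_{r\in\ZZ}\phi^\pm_{i,r}z^r=k_i^{\pm1}\exp\Bigl(\pm\sum_{s>0}h_{i,\pm s}z^{\pm s}\Bigr).$$
We have rescaled the usual $h_{i,s}$ and $x^+_{i,r}$ by nonzero constants. These relations give $\U=\U^-\U^0\U^+$, where $\U^\pm$ is generated by the $x^\pm_{i,r}$. Our arguments do not use the remaining Drinfeld relations.

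\subsection{Finite dimensional representations}
All modules are finite dimensional and of type $1$. Let $\Rep(\U)$ be their Grothendieck ring.

\begin{thm}[\cite{CP1,CP2}]\label{class}
The simple modules are in bijection with the families of polynomials $(P_i)_{i\in I}$ such that $P_i(0)=1$ and $P_{\sigma(i)}(z)=P_i(\omega z)$. The module attached to $(P_i)$ is generated by a vector which is killed by all $x^+_{i,r}$, and on which $\phi_i^+(z)$ and $\phi_i^-(z)$ act by the expansions of $q^{\deg P_i}P_i(q^{-1}z)/P_i(qz)$ at $0$ and at $\infty$.
\end{thm}

Grade $\U$ by $\deg x^\pm_{i,r}=\pm1$ and $\deg\U^0=0$.

\begin{thm}[{\cite{D1}, \cite[Section 3]{W}; for $M=1$ see \cite[Lemma 1]{FR}}]\label{cop}
The coefficients of $\Delta(\phi_i^+(z))-\phi_i^+(z)\otimes\phi_i^+(z)$ belong to $\U_{<0}\otimes\U_{>0}$.
\end{thm}

With the opposite convention for $\Delta$ the two factors are exchanged, which does not affect the argument.

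\section{Twisted $q$-characters}\label{tw}

\subsection{Monomials}
Our notation is close to that of \cite{W}. Let $X$ be the quotient of $I\times\CC^*$ by the free action of $\ZZ/M\ZZ$ generated by $(i,a)\mapsto(\sigma(i),\omega a)$. The class of $(i,a)$ is written $[i,a]$, and $q^r[i,a]=[i,aq^r]$. As $q$ is not a root of unity,
\begin{equation}\label{distinct}
\text{for fixed $a$, the points $[i,aq^r]$ ($i\in I$, $r\in\ZZ$) are pairwise distinct.}
\end{equation}

A \emph{monomial} is a finite product $m=\prod_{p\in X}Y_p^{u_p(m)}$ with $u_p(m)\in\ZZ$. It is \emph{dominant} if all $u_p(m)\geq0$. We attach to $m$ the rational functions
$$\gamma_i(m;z)=\prod_{a\in\CC^*}\Bigl(\frac{q-az}{1-qaz}\Bigr)^{u_{[i,a]}(m)}\qquad(i\in I).$$
They satisfy $\gamma_{\sigma(i)}(m;z)=\gamma_i(m;\omega z)$, so $\gamma_i(m;z)$ is a function of $z^{d_i}$. By Theorem \ref{class}, the simple modules $L(m)$ are indexed by the dominant monomials $m$, with $\phi^\pm_i(z)$ acting on the generating vector by $\gamma_i(m;z)$.

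We say that $m$ has a \emph{pole} (or a \emph{zero}) at $p=[i,a]$ if $\gamma_i(m;z)$ has one at $z=a^{-1}$. The order of the pole is
\begin{equation}\label{order}
u_{q^{-1}p}(m)-u_{qp}(m).
\end{equation}
In particular the functions $\gamma_i(m;z)$ determine $m$. If the order is at most $1$, we put
$$\res_p(m)=\lim_{z\to a^{-1}}\bigl(1-(az)^{d_i}\bigr)\gamma_i(m;z).$$

The analogs of the simple roots are the monomials
$$A_{[j,a]}=Y_{[j,aq]}\,Y_{[j,aq^{-1}]}\prod_{j'\sim j}Y_{[j',a]}^{-1}.$$
Here and below, products over neighbors are taken in $I$, not in $I_\sigma$. The definitions give
\begin{equation}\label{gammaA}
\gamma_i(A_{[j,a]};z)=\prod_{l=0}^{M-1}\frac{q^{C_{i,\sigma^l(j)}}-\omega^laz}{1-q^{C_{i,\sigma^l(j)}}\omega^laz}
=q^{\pm c_{i,j}}\exp\Bigl(\pm\sum_{s>0}b_{i,j}(\pm s)(az)^{\pm s}\Bigr),
\end{equation}
where the two signs correspond to the expansions at $0$ and at $\infty$.

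\begin{lem}\label{sign}
If $m$ has a simple pole at $p$, then $\res_p(mA_p^{-1})=-\res_p(m)$.
\end{lem}

\begin{proof}
Take $j=i$ and $az=1$ in the product (\ref{gammaA}). The factor $l=0$ equals $-1$. With $c=q^{C_{i,\sigma(i)}}$, the other factors multiply to $(c+1)/(1+c)=1$ if $M=2$, and to $(c^2+c+1)/(1+c+c^2)=1$ if $M=3$.
\end{proof}

Since $q$ has infinite order in $\CC^*/\langle\omega\rangle$, we can choose a map $\ell:\CC^*/\langle\omega\rangle\to\ZZ$ with $\ell(qa)=\ell(a)+1$. We call $\ell(a)$ the \emph{level} of $[i,a]$. The next lemma is the right-negativity argument of \cite{FM}.

\begin{lem}\label{level}
The $A_p$ are algebraically independent. Suppose that $m$ involves only variables $Y_p$ with $p$ of level $\leq L$, and that $B$ is a product of factors $A_p^{-1}$, with at least one $p$ of level $\geq L$. Then $mB$ is not dominant.
\end{lem}

\begin{proof}
In a nontrivial product $\prod A_p^{n_p}$, take $p$ of maximal level with $n_p\neq0$. The variable $Y_{qp}$ occurs in $A_{p'}$ only if $p'=p$ or $p'$ has a larger level than $p$. So its exponent in the product is $n_p$. Both assertions follow.
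\end{proof}

\subsection{$l$-root operators}
For a module $V$, let $V_m$ be the joint generalized eigenspace of $\U^0$ on which the $\phi_i^\pm(z)$ have eigenvalues $\gamma_i(m;z)$.

Let $R=\prod_{i\in I_\sigma}\CC[t_i^{\pm d_i}]$. We view $R$ as an algebra of functions on $X$, by $t_i^r([j,a])=\delta_{i,j}a^r$ for $i,j\in I_\sigma$. The points of $X$ are then the maximal ideals of $R$. Define linear maps $x^\pm,\Phi:R\to\U$ by
$$x^\pm(t_i^r)=x^\pm_{i,r},\qquad \Phi(t_i^r)=\phi^+_{i,r}-\phi^-_{i,r}.$$
By (\ref{rsigma}), every generator $x^\pm_{i,r}$ lies in $x^\pm(R)$. Relation (\ref{rxx}) becomes
\begin{equation}\label{comm}
[x^+(f),x^-(g)]=\Phi(fg).
\end{equation}

\begin{lem}\label{local}
On any module $V$ there are finite decompositions $x^\pm(f)=\sum_{p\in X}x_p^\pm(f)$, for $f\in R$, with the following properties.
\begin{enumerate}
\item $x_p^\pm(f)V_m\subset V_{mA_p^{\pm1}}$.
\item If $V_m=\CC v$ is a line and all poles of $m$ are simple, then
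$$[x_p^+(f),x_{p'}^-(g)]\,v=\delta_{p,p'}f(p)g(p)\res_p(m)\,v.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $J_i$ be the space of $f\in\CC[t_i^{\pm d_i}]$ such that $x^+(f)$ and $x^-(f)$ both act by zero on $V$. It has finite codimension. The number $b_{i,i}(\pm d_i)$ equals $(q-q^{-1})(q+1+q^{-1})$ if $i\sim\sigma(i)$, and $q^{2d_i}-q^{-2d_i}$ otherwise. So it is nonzero, and commutation with $h_{i,\pm d_i}$ shows that $J_i$ is an ideal. Put $J=\prod J_i$. On $V$ the maps $x^\pm$ factor through $R/J$, and so does $\Phi$ by (\ref{comm}).

The algebra $R/J$ is a finite product of local algebras, one for each point at which $J$ vanishes. Let $1_p$ be the corresponding idempotents, with $1_p=0$ at the other points, and set
$$x_p^\pm(f)=x^\pm(1_pf).$$

(1) Let $p=[j,a]$ with $j\in I_\sigma$. Commutation of $h_{i,s}$ with $x^\pm(1_pf)$ multiplies $1_pf$ by $\pm b_{i,j}(s)t_j^s$; note that $b_{i,j}(s)=0$ unless $d_j$ divides $s$. On the local algebra $1_p(R/J)$, this multiplication has the single eigenvalue $\pm b_{i,j}(s)a^s$. Hence $x_p^\pm(f)$ adds this number to the generalized eigenvalue of $h_{i,s}$. It also multiplies the eigenvalue of $k_i$ by $q^{\pm c_{i,j}}$. Now compare with (\ref{gammaA}).

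(2) For $i\in I_\sigma$ we have the partial fraction decomposition
$$\gamma_i(m;z)=\gamma_i(m;\infty)+\sum_{p=[i,a]}\frac{\res_p(m)}{1-(az)^{d_i}},$$
with one term for each point $p$. Subtracting the expansion at $\infty$ from the expansion at $0$ gives
$$\Phi(f)\,v=\sum_{p\in X}\res_p(m)f(p)\,v\qquad(f\in R).$$
This is zero on the ideal $J$, so $J$ vanishes at every pole of $m$, and the formula holds for $f\in R/J$. Apply it to $1_p1_{p'}fg$ and use (\ref{comm}).
\end{proof}

\subsection{Definition and first properties}
Following \cite{FR,H2}, the twisted $q$-character of a module $V$ is $\chi_q^\sigma(V)=\sum_m\dim(V_m)\,m$.

If $v$ is the generating vector of $L(m)$, then $L(m)=\U^-v$ is spanned by the \emph{words}
\begin{equation}\label{word}
x^-_{p^{(r)}}(f_r)\cdots x^-_{p^{(1)}}(f_1)\,v\ \in\ L(m)_{m'},\qquad m'=mA_{p^{(1)}}^{-1}\cdots A_{p^{(r)}}^{-1}.
\end{equation}
We call $p^{(1)},\dots,p^{(r)}$ the \emph{letters} of the word. By Lemma \ref{level}, $m'$ determines them up to order. Thus $m^{-1}\chi_q^\sigma(L(m))$ is a polynomial in the $A_p^{-1}$ with constant term $1$. By taking a composition series, we see that every module $V$ is the direct sum of the $V_m$.

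\begin{prop}\label{chi}
The map $\chi_q^\sigma$ is a ring morphism on $\Rep(\U)$. The image of any nonzero element contains a dominant monomial.
\end{prop}

\begin{proof}
Let $V,V'$ be simple. Filter $V\otimes V'$ by the length of the words in $V$. By Theorem \ref{cop}, $\phi^+_i(z)$ acts on the associated graded space as $\phi^+_i(z)\otimes\phi^+_i(z)$. Hence $\chi_q^\sigma(V\otimes V')=\chi_q^\sigma(V)\chi_q^\sigma(V')$.

Write $m'\leq m$ if $m'm^{-1}$ is a product of factors $A_p^{-1}$. If $m$ is maximal such that $[L(m)]$ has a nonzero coefficient in a given element, then $m$ has the same coefficient in its image.
\end{proof}

In particular $\chi_q^\sigma$ is injective and $\Rep(\U)$ is commutative.

\section{Twisted $T$-systems and main results}\label{main}

For $i\in I$, $k\geq0$ and $a\in\CC^*$, the KR module $W_{k,a}^{(i)}$ is $L(m^{(i)}_{k,a})$, where
$$m_{k,a}^{(i)}=Y_{[i,a]}Y_{[i,aq^2]}\cdots Y_{[i,aq^{2k-2}]}.$$

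\begin{thm}[The twisted $T$-system]\label{tsyst}
For $i\in I$, $k\geq1$ and $a\in\CC^*$, we have in $\Rep(\U)$
$$[W_{k,a}^{(i)}]\,[W_{k,aq^2}^{(i)}]=[W_{k+1,a}^{(i)}]\,[W_{k-1,aq^2}^{(i)}]+\prod_{j\sim i}[W_{k,aq}^{(j)}].$$
\end{thm}

This one formula contains the systems listed type by type in \cite{KS,H2}. To recover them, use $W^{(\sigma(j))}_{k,a}=W^{(j)}_{k,\omega^{-1}a}$ to bring every node into $I_\sigma$, and note that for $\sigma(j)=j$ our $W^{(j)}_{k,a}$ is called $W^{(j)}_{k,a^M}$ in \cite{H2}. For example, the last term is $[W^{(i)}_{k,-aq}]$ in type $A_2^{(2)}$. At the central node of type $D_4^{(3)}$ it is $[W^{(1)}_{k,aq}][W^{(1)}_{k,\omega aq}][W^{(1)}_{k,\omega^2aq}]$.

\begin{thm}\label{spec}
The KR modules are special: $m^{(i)}_{k,a}$ is the only dominant monomial of $\chi_q^\sigma(W^{(i)}_{k,a})$.
\end{thm}

Let $\U_{\mathrm{fin}}\subset\U$ be the Hopf subalgebra of finite type obtained by deleting the node $0$ of the affine Dynkin diagram. In type $A_{2n}^{(2)}$ we allow either end node to be deleted, which gives type $B_n$ or $C_n$. Let $Q_k^{(i)}$ be the restriction of $W_{k,a}^{(i)}$ to $\U_{\mathrm{fin}}$.

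Modules over $\U_{\mathrm{fin}}$ are semisimple and determined by their characters. The automorphism $x^\pm_{j,r}\mapsto c^rx^\pm_{j,r}$, $h_{j,s}\mapsto c^sh_{j,s}$, $k_j\mapsto k_j$ of $\U$ transforms $W^{(i)}_{k,a}$ into $W^{(i)}_{k,ca}$ and preserves weights. So $Q^{(i)}_k$ depends only on $k$ and on the orbit of $i$, and Theorem \ref{tsyst} gives by restriction:

\begin{cor}[The twisted $Q$-system]\label{qsyst}
For $i\in I$ and $k\geq1$,
$$Q_k^{(i)}\otimes Q_k^{(i)}\simeq\bigl(Q_{k+1}^{(i)}\otimes Q_{k-1}^{(i)}\bigr)\oplus\bigotimes_{j\sim i}Q_k^{(j)}.$$
\end{cor}

\section{The Kirillov-Reshetikhin modules are special}\label{special}

Let $T^{(i)}_{k,a}=\chi_q^\sigma(W^{(i)}_{k,a})/m^{(i)}_{k,a}$, a polynomial in the $A_p^{-1}$. In this section and the next we fix $i$, $k\geq1$ and $a$, and we normalize levels by $\ell(a)=0$. Put
$$p_s=[i,aq^{2k+1-2s}]\quad(1\leq s\leq k),\qquad S=\{[j,aq^{2k}]\mid j\sim i\},$$
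and $B_s=A_{p_1}^{-1}\cdots A_{p_s}^{-1}$, with $B_0=1$.

\begin{prop}\label{top}
Every monomial of $T^{(i)}_{k,a}-(B_0+\dots+B_k)$ is divisible by $A_{p_1}^{-1}A_p^{-1}$ for some $p\in S$.
\end{prop}

\begin{proof}
Write $W=W^{(i)}_{k,a}$ and $m_s=m^{(i)}_{k,a}B_s$, and let $v_0$ span $W_{m_0}$.

\medskip
\noindent\emph{Step 1: the poles of $m_s$.} We have
\begin{equation}\label{ms}
m_s=m^{(i)}_{k-s,a}\,\bigl(m^{(i)}_{s,aq^{2k-2s+2}}\bigr)^{-1}\prod_{j\sim i}m^{(j)}_{s,aq^{2k-2s+1}}.
\end{equation}
By (\ref{order}), for $r\geq 1$ the monomial $m^{(j)}_{r,b}$ has a simple pole at $[j,bq^{2r-1}]$, a simple zero at $[j,bq^{-1}]$, and no other pole or zero. By (\ref{distinct}), the poles and zeros of the factors in (\ref{ms}) are all distinct. So the poles of $m_s$ are simple, and they are
$$p_{s+1}\ \text{ (if $s<k$)},\qquad p_s\text{ and the points of }S\ \text{ (if $s>0$)}.$$
For $1\leq s\leq k$ put $c_s=\res_{p_s}(m_{s-1})\neq0$. By Lemma \ref{sign}, $\res_{p_s}(m_s)=-c_s$.

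\medskip
\noindent\emph{Step 2: if $m\neq m_0$, a vector of $W_m$ killed by all $x^+_p(f)$ is zero.} Indeed, the vectors of $W_m$ killed by all $x^+_{j,r}$ form a $\U^0$-stable space $K$. So $\U^-K$ is a submodule of the simple module $W$. It does not contain $v_0$, hence $K=0$.

\medskip
\noindent\emph{Step 3: the string.} Define $v_s=x^-_{p_s}(1)v_{s-1}$ for $1\leq s\leq k$. We prove the following statements for $0\leq s\leq k$.
\begin{itemize}
\item[$(\mathrm a_s)$] $W_{m_s}=\CC v_s\neq0$.
\item[$(\mathrm b_s)$] For $p\in X$, the vector $x_p^+(f)v_s$ equals $f(p)c_sv_{s-1}$ if $s>0$ and $p=p_s$, and is zero otherwise.
\item[$(\mathrm c_s)$] For $p'\notin S$, the vector $x_{p'}^-(g)v_s$ equals $g(p')v_{s+1}$ if $s<k$ and $p'=p_{s+1}$, and is zero otherwise.
\end{itemize}
Statements $(\mathrm a_0)$ and $(\mathrm b_0)$ are clear. Assume $(\mathrm a_s)$, $(\mathrm b_s)$, and $(\mathrm c_t)$ for all $t<s$. For $p\in X$ and $p'\notin S$, Lemma \ref{local} gives
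$$x_p^+(f)x_{p'}^-(g)v_s=x_{p'}^-(g)x_p^+(f)v_s+\delta_{p,p'}f(p)g(p)\res_p(m_s)v_s.$$
By $(\mathrm b_s)$ and $(\mathrm c_{s-1})$, the first term on the right vanishes unless $s>0$ and $p=p'=p_s$. In that case it equals $f(p)g(p)c_sv_s$, and \emph{it cancels the second term}. The only other pole of $m_s$ outside $S$ is $p_{s+1}$, when $s<k$. Therefore
\begin{equation}\label{key}
x_p^+(f)x_{p'}^-(g)v_s=
\begin{cases}
f(p)g(p)c_{s+1}v_s&\text{if $s<k$ and $p=p'=p_{s+1}$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
It follows that the two sides of $(\mathrm c_s)$ have the same image under every $x^+_p(f)$. By Step 2 they are equal, which proves $(\mathrm c_s)$.

If $s<k$, then (\ref{key}) with $p'=p_{s+1}$ and $g=1$ is $(\mathrm b_{s+1})$, and it shows that $v_{s+1}\neq0$. The space $W_{m_{s+1}}$ is spanned by words with $s+1$ letters, none of them in $S$. By $(\mathrm c_0),\dots,(\mathrm c_s)$ these words are multiples of $v_{s+1}$. This proves $(\mathrm a_{s+1})$ and completes the induction.

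\medskip
\noindent\emph{Step 4: conclusion.} By Step 3, the words with no letter in $S$ span $\CC v_0\oplus\dots\oplus\CC v_k$. They contribute $B_0+\dots+B_k$ to $T^{(i)}_{k,a}$, and all other monomials contain a factor $A_p^{-1}$ with $p\in S$. Finally $m_0$ has no pole in $S$, so the proof of $(\mathrm c_0)$ is valid for all $p'\in X$. Hence the first letter of every nonzero word of positive length is $p_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
The variables of $m^{(i)}_{k,a}$ have level at most $2k-2$. Every nonconstant monomial of $T^{(i)}_{k,a}$ is divisible by $A_{p_1}^{-1}$, and $p_1$ has level $2k-1$. Apply Lemma \ref{level}.
\end{proof}

\section{Proof of Theorem \ref{tsyst}}\label{proof}

Let $m=m^{(i)}_{k,a}m^{(i)}_{k,aq^2}=m^{(i)}_{k+1,a}m^{(i)}_{k-1,aq^2}$. Formula (\ref{ms}) with $s=k$ gives $\prod_{j\sim i}m^{(j)}_{k,aq}=mB_k$. So the difference of the two sides of the $T$-system has twisted $q$-character $mE$, where
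\begin{equation}\label{E}
E=T^{(i)}_{k,a}T^{(i)}_{k,aq^2}-T^{(i)}_{k+1,a}T^{(i)}_{k-1,aq^2}-B_k\prod_{j\sim i}T^{(j)}_{k,aq}.
\end{equation}

Let $\mathfrak a\subset\ZZ[A_p^{-1}]_{p\in X}$ be the ideal generated by the $A_p^{-1}$ with $p$ of level $\geq2k$. We apply Proposition \ref{top} to each factor in (\ref{E}). For $W^{(i)}_{k,aq^2}$, $W^{(i)}_{k+1,a}$ and $W^{(j)}_{k,aq}$, the point playing the role of $p_1$ has level $2k+1$, $2k+1$ and $2k$ respectively. For $W^{(i)}_{k-1,aq^2}$, which is trivial if $k=1$, the points are $p_1,\dots,p_{k-1}$ and the set $S$ is unchanged. The points of $S$ have level $2k$. Hence, modulo $\mathfrak a$,
\begin{gather*}
T^{(i)}_{k,aq^2}\equiv T^{(i)}_{k+1,a}\equiv T^{(j)}_{k,aq}\equiv1,\\
T^{(i)}_{k,a}\equiv B_0+\dots+B_k,\qquad T^{(i)}_{k-1,aq^2}\equiv B_0+\dots+B_{k-1}.
\end{gather*}
Thus $E\in\mathfrak a$. The variables of $m$ have level at most $2k$, so $mE$ has no dominant monomial by Lemma \ref{level}. By Proposition \ref{chi}, the two sides of the $T$-system are equal.\qed

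\section{The twisted Kirillov-Reshetikhin conjecture}\label{kr}

The main theorem is now proved. In this section we deduce the character formulas from it.

\subsection{Relation between twisted and untwisted types}
Give each $A_p^{-1}$ degree $1$, and complete $\ZZ[A_p^{-1}]_{p\in X}$ with respect to the degree.

\begin{lem}\label{rec}
For $i\in I$, $k\geq1$ and $a\in\CC^*$,
\begin{equation}\label{eqrec}
\frac{T^{(i)}_{k,a}}{T^{(i)}_{k-1,aq^2}}=1+\sum_{l\geq k}A_{[i,aq]}^{-1}A_{[i,aq^3]}^{-1}\cdots A_{[i,aq^{2l-1}]}^{-1}\,\frac{\prod_{j\sim i}T^{(j)}_{l,aq}}{T^{(i)}_{l,aq^2}\,T^{(i)}_{l-1,aq^2}}.
\end{equation}
These equations, with $T^{(i)}_{0,a}=1$, have only one solution in series with constant term $1$.
\end{lem}

\begin{proof}
Call the left side $Z_k$. The identity $E=0$ of Section \ref{proof} says that $Z_l-Z_{l+1}$ is the $l$-th term of the sum. This term starts in degree $l$, so each homogeneous component of $Z_l$ is independent of $l$ for large $l$. By Proposition \ref{top}, $Z_l-1$ is divisible by $A^{-1}_{[i,aq^{2l-1}]}$. A nonzero polynomial is divisible by only finitely many variables. Hence $Z_l\to1$, and (\ref{eqrec}) follows by telescoping.

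If all the series are known in degrees $<r$, then the right side is known in degrees $\leq r$. Induction on $k$ then determines the series in degrees $\leq r$. This proves uniqueness.
\end{proof}

Let $\tilde W^{(i)}_{k,a}$ and $\chi_q$ denote the KR modules and the $q$-character map for $\sigma=\mathrm{id}$, where the variables are $Y_{i,a}$ with $(i,a)\in I\times\CC^*$.

\begin{thm}\label{fold}
The substitution $Y_{j,b}\mapsto Y_{[j,b]}$ sends $\chi_q(\tilde W^{(i)}_{k,a})$ to $\chi_q^\sigma(W^{(i)}_{k,a})$.
\end{thm}

\begin{proof}
It matches the highest monomials and sends $A_{j,b}$ to $A_{[j,b]}$. So it carries the solution of (\ref{eqrec}) for the identity to a solution of (\ref{eqrec}) for $\sigma$. Apply uniqueness.
\end{proof}

\subsection{The fermionic formula}
Let $\Lambda_i$, $\alpha_i$ ($i\in I$) and $\Delta_+$ be the fundamental weights, simple roots and positive roots of $\Glie$. Let $\pi$ be the linear map sending $\Lambda_i$ to the $\U_{\mathrm{fin}}$-weight of the generating vector of $W^{(i)}_{1,a}$. Since $k_j$ acts on $V_m$ by $\gamma_j(m;0)$, the $\U_{\mathrm{fin}}$-character of any module $V$ is obtained from $\chi_q^\sigma(V)$ by $Y_{[i,a]}\mapsto e^{\pi(\Lambda_i)}$.

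Outside type $A_{2n}^{(2)}$, $\pi(\Lambda_i)$ is the fundamental weight attached to the orbit of $i$. In type $A_{2n}^{(2)}$, number the nodes of $A_{2n}$ consecutively and let $1\leq i\leq n$. In the usual coordinates, $\pi(\Lambda_i)$ is $\varepsilon_1+\dots+\varepsilon_i$ for $B_n$, and $-(\varepsilon_{n+1-i}+\dots+\varepsilon_n)$ for $C_n$. In the latter case we may compose $\pi$ with the Weyl group element $\varepsilon_l\mapsto-\varepsilon_{n+1-l}$, which does not change characters. This gives the convention of \cite{H2}, and what follows holds for either choice. In all cases $\pi(\alpha_i)$ depends only on the orbit of $i$, and the $\pi(\alpha_i)$ with $i\in I_\sigma$ are linearly independent.

Put $\cQ^{(i)}_k=e^{-k\pi(\Lambda_i)}\ch Q^{(i)}_k$. For a finitely supported family of integers $\nu=(\nu^{(i)}_k)_{i\in I,k\geq1}$, define power series in the $e^{-\pi(\alpha_i)}$ by
$$\cQ^\nu=\prod_{i,k}\bigl(\cQ^{(i)}_k\bigr)^{\nu^{(i)}_k},\qquad
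\cF(\nu)=\sum_N\prod_{i,k}\binom{P^{(i)}_k+N^{(i)}_k}{N^{(i)}_k}e^{-kN^{(i)}_k\pi(\alpha_i)}.$$
Here $N=(N^{(i)}_k)_{i\in I,k\geq1}$ runs over the finitely supported families of nonnegative integers, $\binom{x}{r}=x(x-1)\cdots(x-r+1)/r!$, and
$$P^{(i)}_k=\sum_{l\geq1}\min(k,l)\Bigl(\nu^{(i)}_l-\sum_{j\in I}C_{i,j}N^{(j)}_l\Bigr).$$

\begin{thm}[The twisted Kirillov-Reshetikhin conjecture]\label{ferm}
For every $\nu$,
$$\cQ^\nu\prod_{\alpha\in\Delta_+}\bigl(1-e^{-\pi(\alpha)}\bigr)=\cF(\nu).$$
\end{thm}

It is known from \cite{HKOTY,KNT} that such a formula follows from the $Q$-system, a convergence property and Weyl invariance. We include a short proof for completeness. The Pascal recursion is a standard tool for fermionic sums, and the use of the Jacobian comes from \cite[Section 8]{HKOTY}.

\begin{proof}
By Theorem \ref{fold}, the identity is the image under $\pi$ of the identity for $\sigma=\mathrm{id}$. So we assume $\sigma=\mathrm{id}$ and $I=\{1,\dots,n\}$. Put $D=\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})$ and $G(\nu)=\cF(\nu)-D\cQ^\nu$.

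Let $\eta^{(i)}_k$ ($k\geq1$) be the standard basis of the lattice of all $\nu$, and let $\theta^{(i)}_k=\eta^{(i)}_k-\eta^{(i)}_{k-1}$, with $\eta^{(i)}_0=0$. We claim that
\begin{equation}\label{pascal}
G(\nu)=G\bigl(\nu+\theta^{(i)}_{k+1}-\theta^{(i)}_k\bigr)+e^{-k\alpha_i}\,G\Bigl(\nu-\sum_jC_{i,j}\eta^{(j)}_k\Bigr).
\end{equation}
For $D\cQ^\nu$ this is Corollary \ref{qsyst}. For $\cF(\nu)$ it is Pascal's rule applied to the binomial coefficient indexed by $(i,k)$. Indeed the first shift of $\nu$ lowers $P^{(i)}_k$ by $1$ and fixes the other $P^{(j)}_l$, while the second has the same effect on all $P^{(j)}_l$ as raising $N^{(i)}_k$ by $1$.

Suppose that $G\neq0$. Choose $\beta$ of minimal height such that the coefficient $g(\nu)$ of $e^{-\beta}$ in $G(\nu)$ is not identically zero. Clearly $\beta\neq0$. By (\ref{pascal}) and minimality, $g$ is invariant under translation by each $\theta^{(i)}_{k+1}-\theta^{(i)}_k$. It is also invariant under $\theta^{(i)}_k$ when $k$ exceeds the height of $\beta$. Indeed this shift fixes the $P^{(j)}_l$ with $l<k$, and $\cQ^{(i)}_k/\cQ^{(i)}_{k-1}-1$ is divisible by $e^{-k\alpha_i}$ by (\ref{eqrec}). These translations generate the lattice, so $g$ is constant.

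Write $\beta=\sum_i\beta_i\Lambda_i$ and take $\nu=\sum_i(\beta_i-1)\eta^{(i)}_1$. We obtain a contradiction by showing that $e^{-\beta}$ occurs neither in $\cF(\nu)$ nor in $D\cQ^\nu$.

Let $N$ satisfy $\sum_{i,k}kN^{(i)}_k\alpha_i=\beta$, and choose $(i,k)$ with $N^{(i)}_k\neq0$ and $k$ maximal. Then $P^{(i)}_k=(\beta_i-1)-\beta_i=-1$, so the corresponding binomial coefficient vanishes. This settles $\cF(\nu)$.

Now let $\chi_i=\ch Q^{(i)}_1$, $\rho=\sum_i\Lambda_i$ and $\Omega=d\log e^{\Lambda_1}\wedge\dots\wedge d\log e^{\Lambda_n}$. The Jacobian $d\chi_1\wedge\dots\wedge d\chi_n/\Omega$ is a Laurent polynomial, is anti-invariant under the Weyl group, and equals $e^\rho$ plus terms of lower weight. So it is the Weyl denominator $e^\rho D$. Therefore
$$e^\beta D\cQ^\nu\,\Omega=\chi_1^{\beta_1-1}d\chi_1\wedge\dots\wedge\chi_n^{\beta_n-1}d\chi_n.$$
This form is exact, because some $\beta_i$ is nonzero. Thus $e^\beta D\cQ^\nu$ is a sum of images of the derivations $e^\lambda\mapsto\lambda(\alpha_j^\vee)e^\lambda$, and its constant term is zero.
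\end{proof}

\end{document}
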